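\documentclass[10pt,oneside]{amsart}
\usepackage{geometry,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\PD}{\mathscr{PD}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Capelli Eigenvalue Problem for Arbitrary Macdonald Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Knop--Sahi interpolation polynomials depend on two parameters $(a,g)$, but they have been identified with eigenvalues of quantum Capelli operators only for $g=a^{1/2},a,a^2$. We define covariant Capelli operators in the quantum Weyl algebra of $n\times n$ matrices. Their eigenvalues, relative to the lowest such operator, are the Knop--Sahi polynomials at $g=a^{k+1}$ for every $k\geq 0$. These values determine the two-parameter family, and the Knop--Sahi difference equations become eigenvalue equations for Casimir elements. Covariant Shimura operators realize Okounkov's three-parameter polynomials of type $BC$ in the same way. We also realize the nonsymmetric interpolation polynomials at $g=a$.
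\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1996, Knop \cite{Kn} and Sahi \cite{S2} defined symmetric polynomials $P^*_\lambda(x;a,g)$ by prescribing their degrees and their zeros, and showed that the leading terms are Macdonald polynomials. The same papers contain a nonsymmetric family $E^*_\eta(x;a,g)$. Okounkov \cite{O2} then found a family $P^*_\lambda(y;a,g,s)$ of type $BC$. He proved in \cite{O3} that, apart from two elementary cases, this family and its degenerations are the only symmetric Newton interpolation bases with the extra vanishing property.

These definitions were modeled on the spectra of classical Capelli operators \cite{S1}, and the search for the corresponding operators began at once. The introduction of \cite{Kn} asks whether the polynomials are connected with quantum Capelli identities. The introduction of \cite{O2} describes them informally as spectra of Capelli operators on a ``fictitious'' quantum symmetric space. It also poses the problem of finding a representation-theoretic meaning for the Knop--Sahi difference equations.

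Operators have since been found at special parameters. Bershtein \cite{B} treated $g=a$. Letzter, Sahi and Salmasian \cite{LSS} obtained $g=a^{1/2},a,a^2$ from three families of quantum Weyl algebras. In type $BC$, Sahi and Zhang \cite{SZ} identified the spectra of Shimura's operators \cite{Sh} with classical limits of Okounkov's polynomials. In each case $g$ is dictated by a root multiplicity, and in large rank only three multiplicities occur.

We show that this restriction disappears when invariant operators are replaced by covariant ones. A single quantum Weyl algebra then accounts for the whole two-parameter family.

Let $U=U_q(\mathfrak{gl}_n)$, with simple modules $V_\nu$, and let $\PD=\PP\otimes\DD$ be the quantum Weyl algebra of $n\times n$ matrices. It carries an action of $U\otimes U$, and it acts on its polynomial part $\PP$. Both $\PP=\bigoplus\PP_\nu$ and $\DD=\bigoplus\DD_\nu$ are multiplicity free, with $\nu$ running over partitions. A \emph{covariant of type $T$} is a $U$-module map from $T$ to the elements of $\PD$ that are invariant under the second copy of $U$. Put $\rho=(n-1,\dots,1,0)$ and
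\[
W_k=V_{(nk,0,\dots,0)}\otimes{\det}^{-k}.
\]
The space $\PP_\nu\DD_\nu$ contains a covariant of type $W_k$ exactly when $\nu=\lambda+k\rho$ for a partition $\lambda$, and this covariant is unique up to a scalar. We call it the \emph{covariant Capelli operator} $C^{(k)}_\lambda$. For $k=0$ it is the usual quantum Capelli operator. Write $\bar\mu=(a^{\mu_i}g^{n-i})_{1\leq i\leq n}$.

\medskip\noindent
{\bf Theorem A.} {\it Let $k\geq0$ and $(a,g)=(q^2,q^{2k+2})$. The operator $C^{(k)}_\emptyset$ is nonzero on $\PP_\nu$ exactly when $\nu=\mu+k\rho$ for a partition $\mu$. After a normalization of $C^{(k)}_\lambda$,
\[
C^{(k)}_\lambda=P^*_\lambda(\bar\mu;a,g)\,C^{(k)}_\emptyset\qquad\text{on }\PP_{\mu+k\rho}.
\]
The covariants of type $W_k$ form a free module of rank one over the invariants of $\PD$. On this module, the Knop--Sahi difference operators are given by central elements of $U$ acting on the factor $\PP$ alone.}

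\medskip
The coefficients of $P^*_\lambda$ are rational in $g$, so Theorem A determines $P^*_\lambda(x;a,g)$ for independent $a$ and $g$. Its last sentence gives the meaning of the difference equations that Okounkov asked for. The case $k=1$ recovers the parameters which \cite{LSS} obtained from a different algebra, that of Type AII.

For type $BC$ we use $U_q(\mathfrak{gl}_{2n})$ and its Levi subalgebra $U\otimes U$. A character of the Levi subalgebra, which depends on an indeterminate $u$, supplies the third parameter. Section \ref{sec:shimura} defines covariant Shimura operators $S^{(k)}_\lambda$ and generalized Verma modules $M_\nu$ on which they are evaluated.

\medskip\noindent
{\bf Theorem B.} {\it Let $k\geq0$ and $(a,g,s)=(q^2,q^{2k+2},qu^2)$. The operator $S^{(k)}_\emptyset$ is nonzero on the spherical vector of $M_{\mu+k\rho}$ for every partition $\mu$. After a normalization of $S^{(k)}_\lambda$, on this vector we have
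\[
S^{(k)}_\lambda=P^*_\lambda(s\bar\mu;a,g,s)\,S^{(k)}_\emptyset .
\]}

Thus the general member of Okounkov's classification is also obtained from the spectra of naturally defined operators. A different choice of type produces the nonsymmetric polynomials. Let $V$ be the vector representation.

\medskip\noindent
{\bf Theorem C.} {\it The covariants of type ${\det}^{-1}\otimes V^{\otimes n}$ form a free module of rank one over the polynomial ring in $n$ Jucys--Murphy operators $Y_1,\dots,Y_n$. Their Capelli basis is indexed by compositions $\eta$, and after normalization
\[
C_\eta=C_\emptyset\circ E^*_\eta(Y_1,\dots,Y_n;q^2,q^2).
\]}

The results have two limitations. Theorem C covers only $g=a$. In Theorems A and B, a generic $g$ is reached by rational continuation from the powers of $a$, and not through one finite-dimensional type. At $q=1$ the continuation can be carried out on the operators themselves. It gives a Capelli identity for a complex Jack parameter (Theorem \ref{thm:jack}).

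The modules $W_k$ and the shift by $k\rho$ are taken from Etingof and Kirillov \cite{EK}, who used them to realize Macdonald polynomials as traces of intertwiners. Oblomkov and Stokman \cite{OS} did the same for Koornwinder polynomials. Identifying a spectrum by its zeros is the method of \cite{S1} and \cite{O1}. The freeness in Theorem A is of the kind given by separation of variables \cite{JL}, and the operators $Y_j$ are familiar from \cite{OR}. The case $k=0$ of Theorem A is the theorem of \cite{B} and \cite{LSS}, and we use it as an input. Recent work on quantum immanants \cite{JLM} concerns $g=a$. Extensions to Lie superalgebras, such as \cite{SSS} and \cite{SZh}, concern invariant operators at $q=1$. A probabilistic interpretation of the polynomials, of a different nature, appears in \cite{BW}.

The paper is arranged as follows. Section 2 fixes notation for quantized enveloping algebras. Section 3 recalls the interpolation polynomials and proves a criterion for recognizing them. Section 4 introduces covariants in the quantum Weyl algebra. Theorems A and C (Theorems \ref{thm:A}, \ref{thm:diff} and \ref{thm:C}) are proved in Section 5, and Theorem B (Theorem \ref{thm:B}) in Section 6. Section 7 treats $q=1$.

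\section{Quantized enveloping algebras}

\subsection{Modules}
Fix $n\geq2$, an indeterminate $q$, and $\KK=\mathbb{C}(q)$. We use the conventions of \cite[Section 2]{LSS} for $U_q(\mathfrak{gl}_N)$. The generators are $E_i,F_i,K_{\epsilon_j}^{\pm1}$, with $K_i=K_{\epsilon_i-\epsilon_{i+1}}$ and
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
The adjoint action is $(\ad b)c=\sum b_{(1)}cS(b_{(2)})$. Finite-dimensional modules of type 1 are semisimple, and their tensor products decompose as in the classical case. We write $\boxtimes$ for the outer tensor product of two $U$-modules, where $U=U_q(\mathfrak{gl}_n)$.

Let $\Lambda$ be the set of partitions with at most $n$ parts. Put $V=V_{(1)}$, $\det=V_{(1^n)}$, and
\[
\Lambda_k=k\rho+\Lambda=\{\nu\in\Lambda:\ \nu_i-\nu_{i+1}\geq k\text{ for }1\leq i<n\}.
\]
For $\nu\in\Lambda$ set
\[
x(\nu)=\big(q^{2(\nu_i+n-i)}\big)_{1\leq i\leq n}.
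\]
For every symmetric Laurent polynomial $f$, some central element of $U$ acts on each $V_\nu$ by $f(x(\nu))$; see \cite[Section 8]{LSS}. The next lemma is the starting point of \cite{EK}.

\begin{lemma}\label{lem:pieri}
For $\nu\in\Lambda$, the space $\Hom_U(W_k,V_\nu\otimes V_\nu^*)=\Hom_U(W_k\otimes V_\nu,V_\nu)$ has dimension one if $\nu\in\Lambda_k$, and is zero otherwise.
\end{lemma}
\begin{proof}
The dimension is the multiplicity of $V_{\nu+(k^n)}$ in $V_{(nk)}\otimes V_\nu$. By Pieri's rule it is one if $\nu_{i+1}+k\leq\nu_i$ for all $i<n$, and zero otherwise.
\end{proof}

\subsection{Adding a box}\label{sec:box}
Let $X,Y,Z$ be finite-dimensional simple modules such that $Z$ occurs exactly once in $X\otimes Y$. There are nonzero module maps $\pi:X\otimes Y\to Z$ and $\beta:X^*\to Y\otimes Z^*$, each unique up to a scalar. Put
\[
J_{X,Y,Z}=(\pi\otimes1)(1\otimes\beta):\ X\otimes X^*\longrightarrow Z\otimes Z^*.
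\]
When $\nu$ is obtained from $\kappa$ by adding one box, we abbreviate $J_{V_\kappa,V,V_\nu}$ to $J_{\kappa,\nu}$.

\begin{lemma}\label{lem:J0}
The map $J_{X,Y,Z}$ is nonzero on the invariant line of $X\otimes X^*$.
\end{lemma}
\begin{proof}
Since $\beta$ is injective, $1\otimes\beta$ sends a nonzero invariant to a nonzero invariant of $X\otimes Y\otimes Z^*$. The latter is an embedding $Z\to X\otimes Y$. Its composite with $\pi$ is nonzero because $Z$ occurs only once.
\end{proof}

\section{Interpolation polynomials}

\subsection{Three families}\label{sec:families}
Each family is described by an index set $I$ with a size function, a filtered polynomial algebra $\mathcal{A}$, and a node for each index.

\medskip\noindent
{\bf Symmetric type.} Here $I=\Lambda$, and $\mathcal{A}$ consists of the symmetric polynomials in $x_1,\dots,x_n$. The node of $\mu$ is $\bar\mu=(a^{\mu_i}g^{n-i})_i$.

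\medskip\noindent
{\bf Nonsymmetric type.} Here $I=\mathbb{N}^n$, and $\mathcal{A}$ consists of all polynomials in $x_1,\dots,x_n$. The node of $\eta$ is $\bar\eta=(a^{\eta_j}g^{n-r_j(\eta)})_j$, where
\[
r_j(\eta)=1+\#\{i:\eta_i>\eta_j\}+\#\{i<j:\eta_i=\eta_j\}.
\]

\noindent
{\bf Type $BC$.} Here $I=\Lambda$, and $\mathcal{A}$ consists of the symmetric polynomials in the elements $w_i=y_i+y_i^{-1}$, filtered by degree in the $w_i$. The node of $\mu$ is $y=s\bar\mu$.

\medskip
Suppose that $a,g,s$ are indeterminates, or that $(a,g)=(q^2,q^{2k+2})$ and $s$ is transcendental over $\KK$. By \cite[Theorems 2.2 and 2.3]{Kn} and \cite[Proposition 2.6]{O3}, each family has the following property.
\begin{itemize}
\item[(I)] For every $m$, evaluation at the nodes is a bijection from $\mathcal{A}_{\leq m}$ onto the space of functions on $\{\mu\in I:|\mu|\leq m\}$.
\end{itemize}
We write $f(\mu)$ for the value of $f$ at the node of $\mu$. By (I) there is a unique $p_\lambda\in\mathcal{A}_{\leq|\lambda|}$ such that $p_\lambda(\mu)=\delta_{\lambda\mu}$ whenever $|\mu|\leq|\lambda|$. In the three cases we denote $p_\lambda$ by
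\[
P^*_\lambda(x;a,g),\qquad E^*_\eta(x;a,g),\qquad P^*_\lambda(y;a,g,s).
\]
Up to normalization and a rescaling of each variable, these are the polynomials of \cite{Kn}, \cite{S2}, \cite{LSS} and \cite{O2}. By (I) and Cramer's rule, the generic polynomials are regular at $(a,g)=(q^2,q^{2k+2})$ and specialize to the polynomials defined there.

For the rest of the paper, the key observation is that
\begin{equation}\label{eq:shift}
x(\mu+k\rho)=\bar\mu\qquad\text{when }(a,g)=(q^2,q^{2k+2}).
\end{equation}

\begin{lemma}\label{lem:step}
Let $(a,g)=(q^2,q^{2k+2})$. For every nonempty $\mu\in\Lambda$ there is $\lambda\in\Lambda$ with $|\lambda|=|\mu|-1$ and $P^*_\lambda(\bar\mu;a,g)\neq0$.
\end{lemma}
\begin{proof}
Let $e=x_1+\dots+x_n$. It separates the nodes, since $q$ is an indeterminate. Suppose that $|\lambda|<|\mu|$ and $P^*_\lambda(\bar\mu)\neq0$. The polynomial $(e-e(\bar\lambda))P^*_\lambda$ has degree at most $|\lambda|+1$ and vanishes at all nodes of size at most $|\lambda|$. By (I) it is a combination of the $P^*_{\lambda'}$ with $|\lambda'|=|\lambda|+1$. It is nonzero at $\bar\mu$, so one of these $P^*_{\lambda'}$ is nonzero at $\bar\mu$. Now start from $P^*_\emptyset=1$ and repeat.
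\end{proof}

\subsection{A recognition criterion}
Let $(I,\mathcal{A})$ satisfy (I), and denote the unique index of size zero by $\emptyset$. Let $M$ be an $\mathcal{A}$-module with a vector space basis $(c_\lambda)_{\lambda\in I}$ and linear forms $(\ev_\mu)_{\mu\in I}$. Assume the following.
\begin{itemize}
\item[(H1)] $\mathcal{A}_{\leq m}\,c_\emptyset$ is contained in the span $M_{\leq m}$ of the $c_\lambda$ with $|\lambda|\leq m$.
\item[(H2)] $\ev_\mu(fc)=f(\mu)\ev_\mu(c)$ for $f\in\mathcal{A}$ and $c\in M$.
\item[(H3)] For $|\mu|\leq|\lambda|$, we have $\ev_\mu(c_\lambda)\neq0$ if and only if $\mu=\lambda$.
\end{itemize}

\begin{proposition}\label{prop:crit}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $fc_\emptyset\neq0$ for every nonzero $f\in\mathcal{A}$.
\item[(b)] $\ev_\mu(c_\emptyset)\neq0$ for every $\mu$.
\item[(c)] For every $\mu\neq\emptyset$ there is $\lambda$ with $|\lambda|<|\mu|$ and $\ev_\mu(c_\lambda)\neq0$.
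\end{itemize}
When they hold, $M$ is free on $c_\emptyset$, and
\[
c_\lambda=\frac{\ev_\lambda(c_\lambda)}{\ev_\lambda(c_\emptyset)}\;p_\lambda\,c_\emptyset .
\]
\end{proposition}
\begin{proof}
The spaces $\mathcal{A}_{\leq m}$ and $M_{\leq m}$ have the same finite dimension. So if $f\mapsto fc_\emptyset$ is injective on $\mathcal{A}_{\leq m}$, then by (H1) it maps $\mathcal{A}_{\leq m}$ onto $M_{\leq m}$. By (H2) and (I), this injectivity holds as soon as $\ev_\mu(c_\emptyset)\neq0$ for all $|\mu|\leq m$.

In particular (b) implies (a). If (a) holds, then $c_\mu=fc_\emptyset$ for some $f$, and $\ev_\mu(c_\mu)\neq0$ gives (b). Taking $\lambda=\emptyset$ shows that (b) implies (c).

Assume (c). We prove (b) by induction on $m=|\mu|$, the case $m=0$ being part of (H3). The inductive hypothesis gives $M_{\leq m-1}=\mathcal{A}_{\leq m-1}c_\emptyset$. Hence the element $c_\lambda$ supplied by (c) has the form $fc_\emptyset$, and so $\ev_\mu(c_\emptyset)\neq0$.

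Finally, write $c_\lambda=fc_\emptyset$ with $f\in\mathcal{A}_{\leq|\lambda|}$. By (b), (H2) and (H3), $f$ vanishes at every $\mu\neq\lambda$ with $|\mu|\leq|\lambda|$. Thus $f=f(\lambda)p_\lambda$, and applying $\ev_\lambda$ computes $f(\lambda)$.
\end{proof}

\section{Quantum Weyl algebras}

\subsection{Structure and action on polynomials}
Let $\PD$ be the quantum Weyl algebra of \cite{SSV}, which is the diagonal case of \cite{LSS}. Its subalgebra $\PP=\mathcal{O}_q({\rm Mat}_n)$ is generated by elements $t_{ij}$, and its subalgebra $\DD\cong\PP^{op}$ by elements $\partial_{ij}$. We use the following facts. All numbers in this list refer to \cite{LSS}.

\begin{itemize}
\item[(W1)] $\PD$ is a $U\otimes U$-module algebra, and multiplication $\PP\otimes\DD\to\PD$ is bijective. We have $\PP=\bigoplus_{\nu\in\Lambda}\PP_\nu$ and $\DD=\bigoplus_{\nu\in\Lambda}\DD_\nu$. Here $\PP_\nu\cong V_\nu\boxtimes V_\nu$ and $\DD_\nu\cong V^*_\nu\boxtimes V^*_\nu$ are homogeneous of degree $|\nu|$ (Sections 4.4 and 5.1).

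\item[(W2)] $\PD$ acts faithfully on $\PP$, and the action map $\PD\otimes\PP\to\PP$ is $U\otimes U$-linear. The algebra $\PP$ acts by multiplication, and $\DD_\kappa$ lowers degree by $|\kappa|$. If $|\nu|\leq|\kappa|$ and $\nu\neq\kappa$, then $\DD_\kappa$ kills $\PP_\nu$. The pairing $\DD_\nu\times\PP_\nu\to\KK$ is perfect (Propositions 5.4--5.6 and Lemma 5.7).

\item[(W3)] Ordered monomials in the generators form a basis of $\PD$. The product $\partial_{ij}t_{lm}$ is a power of $q$ times $t_{lm}\partial_{ij}$, plus a scalar, plus a combination of terms $t_{l'm'}\partial_{i'j'}$. In these terms each primed index is at least the unprimed one, and at least one is larger (Lemma 3.3 and Theorem 5.1).

\item[(W4)] The algebra $\mathcal{Z}$ of $U\otimes U$-invariants has a basis $C_\nu\in\PP_\nu\DD_\nu$, and $C_\nu$ acts on $\PP_\mu$ by $P^*_\nu(x(\mu);q^2,q^2)$ (Theorem 10.5; see also \cite{B}).
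\end{itemize}

An element of $\bigoplus_{|\nu|\leq m}\PP\DD_\nu$ is said to have \emph{order} at most $m$. By (W3), order defines an algebra filtration. By (W4), for each symmetric polynomial $f$ there is a unique $\widehat f\in\mathcal{Z}$ that acts on every $\PP_\mu$ by $f(x(\mu))$. Its order is at most $\deg f$, and $f\mapsto\widehat f$ is an algebra isomorphism onto $\mathcal{Z}$.

\begin{lemma}\label{lem:domain}
The algebra $\PD$ has no zero divisors.
\end{lemma}
\begin{proof}
Give $t_{ij}$ and $\partial_{ij}$ the weight $(n+1-i)(n+1-j)$. The only relations of $\PP$ that are not $q$-commutation relations are
\[
t_{ij}t_{lm}-t_{lm}t_{ij}=(q-q^{-1})t_{lj}t_{im}\qquad(i<l,\ j<m).
\]
The weight of the right side is smaller than that of the left by $(l-i)(m-j)$. The same holds in $\DD$. The extra terms in (W3) also have smaller weight, since the weight decreases strictly in each index.

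Therefore any two generators commute up to a power of $q$ modulo terms of smaller weight. By induction, every word of weight at most $w$ is a combination of ordered monomials of weight at most $w$. These monomials are linearly independent. So the associated graded algebra for the weight filtration is a skew polynomial ring, which has no zero divisors.
\end{proof}

\subsection{Covariants}
For a finite-dimensional $U$-module $T$, put
\[
\Cov(T)=\Hom_{U\otimes U}(T\boxtimes\KK,\PD),
\]
and let $\Cov_\nu(T)$ be the subspace of maps with values in $\PP_\nu\DD_\nu$. Multiplication by invariants makes $\Cov(T)$ a $\mathcal{Z}$-module.

Let $C\in\Cov(T)$ and $w\in T$. By (W2), the operator $C(w)$ commutes with the second copy of $U$. It therefore preserves each $\PP_\mu=V_\mu\boxtimes V_\mu$ and acts on the first factor only. Restriction to $\PP_\mu$ thus defines a map
\[
{\rm res}_\mu:\Cov(T)\longrightarrow\Hom_U(T\otimes V_\mu,V_\mu).
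\]

\begin{lemma}\label{lem:cov}
We have $\Cov(T)=\bigoplus_{\nu\in\Lambda}\Cov_\nu(T)$. The map ${\rm res}_\nu$ is bijective on $\Cov_\nu(T)$. If $|\mu|\leq|\nu|$ and $\mu\neq\nu$, then ${\rm res}_\mu$ vanishes on $\Cov_\nu(T)$.
\end{lemma}
\begin{proof}
The space $\PP_\nu\DD_\kappa$ has no invariants for the second copy of $U$ unless $\kappa=\nu$. This gives the decomposition. By (W2), the action on $\PP_\nu$ is a module isomorphism $\PP_\nu\DD_\nu\to\End\PP_\nu$, which gives the second assertion. The third is also contained in (W2).
\end{proof}

By Lemmas \ref{lem:pieri} and \ref{lem:cov}, $\Cov(W_k)$ has a basis
\[
C^{(k)}_\lambda\in\Cov_{\lambda+k\rho}(W_k),\qquad\lambda\in\Lambda,
\]
whose members are determined up to scalars. These are the covariant Capelli operators.

\section{Eigenvalues of covariant Capelli operators}

\subsection{Knop--Sahi polynomials}

\begin{theorem}\label{thm:A}
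Let $k\geq0$ and $(a,g)=(q^2,q^{2k+2})$. The $\mathcal{Z}$-module $\Cov(W_k)$ is free on $C^{(k)}_\emptyset$, and $C^{(k)}_\emptyset$ is nonzero on $\PP_\nu$ if and only if $\nu\in\Lambda_k$. Normalize $C^{(k)}_\lambda$ so that it agrees with $C^{(k)}_\emptyset$ on $\PP_{\lambda+k\rho}$. Then
\begin{equation}\label{eq:A}
C^{(k)}_\lambda=\widehat{f}\;C^{(k)}_\emptyset,\qquad\text{where } f=P^*_\lambda(x;a,g).
\end{equation}
In particular, $C^{(k)}_\lambda=P^*_\lambda(\bar\mu;a,g)\,C^{(k)}_\emptyset$ on $\PP_{\mu+k\rho}$.
\end{theorem}
\begin{proof}
If $\nu\notin\Lambda_k$, every covariant of type $W_k$ vanishes on $\PP_\nu$ by Lemma \ref{lem:pieri}. For $\mu\in\Lambda$, identify the one-dimensional target of ${\rm res}_{\mu+k\rho}$ with $\KK$, and call the resulting linear form $\ev_\mu$.

We apply Proposition \ref{prop:crit} in the symmetric type, with $M=\Cov(W_k)$, with $c_\lambda=C^{(k)}_\lambda$, and with $f$ acting as $\widehat f$. If $\deg f\leq m$, then $\widehat f\,C^{(k)}_\emptyset$ has order at most $m+k|\rho|$. The covariants of this order are spanned by the $C^{(k)}_\lambda$ with $|\lambda|\leq m$, so (H1) holds. Equation (\ref{eq:shift}) gives (H2), and Lemma \ref{lem:cov} gives (H3). Condition (a) follows from Lemma \ref{lem:domain}. The theorem is the conclusion of the proposition together with its condition (b).
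\end{proof}

The normalization of $C^{(k)}_\lambda$ extends that of \cite{LSS}, where $C_\lambda$ acts as the identity on $\PP_\lambda$. We keep it from now on. The operators for all $k$ can be assembled into one commutative algebra. Let $w_k$ be a highest weight vector of $W_k$, and put $\mathsf{d}=C^{(1)}_\emptyset(w_1)$.

\begin{corollary}\label{cor:d}
\begin{itemize}
\item[(i)] The element $C^{(k)}_\emptyset(w_k)$ is a nonzero multiple of $\mathsf{d}^k$. The elements $C^{(k)}_\lambda(w_k)$, for $k\geq0$ and $\lambda\in\Lambda$, form a basis of $\mathcal{Z}[\mathsf{d}]$, and this is a polynomial algebra in $n+1$ variables.
\item[(ii)] Let $g$ be an indeterminate. Then $P^*_\lambda(x;q^2,g)$ is the only symmetric polynomial over $\KK(g)$ whose specialization $f_k$ at $g=q^{2k+2}$ satisfies $C^{(k)}_\lambda=\widehat{f_k}\,C^{(k)}_\emptyset$ for all large $k$.
\end{itemize}
\end{corollary}
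\begin{proof}
The element $\mathsf{d}^k$ is nonzero by Lemma \ref{lem:domain}, and it is invariant under the second copy of $U$. For the first copy it is a highest weight vector with the same weight as $w_k$. It therefore defines a covariant of type $W_k$ of order at most $k|\rho|$, which must be a multiple of $C^{(k)}_\emptyset$. The element $\mathsf{d}$ commutes with $\mathcal{Z}$, because it preserves each $\PP_\nu$. Its powers have distinct weights. Now (i) follows from Theorem \ref{thm:A}.

For (ii), freeness shows that $f_k$ is unique, and a rational function of $g$ is determined by infinitely many values.
\end{proof}

\subsection{Difference equations}
For each symmetric polynomial $p$, Knop \cite[Section 3]{Kn} constructs an explicit $q$-difference operator $\Xi_p$ on symmetric polynomials. In our scaling of the variables it satisfies
\begin{equation}\label{eq:Xi}
\Xi_pP^*_\lambda=p(\bar\lambda_1^{-1},\dots,\bar\lambda_n^{-1})\,P^*_\lambda .
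\end{equation}
These are the Knop--Sahi difference equations. Let $\zeta_p$ be a central element of $U$ that acts on each $V_\nu$ by $p(x(\nu)_1^{-1},\dots,x(\nu)_n^{-1})$. Let $\zeta_p^{\PP}$ be the operator on $\PD=\PP\otimes\DD$ obtained by letting $\zeta_p$ act, through the first copy of $U$, on the factor $\PP$ only. It commutes with the action of $U\otimes U$, so it acts on covariants.

\begin{theorem}\label{thm:diff}
For $(a,g)=(q^2,q^{2k+2})$ and every symmetric polynomial $f$,
\[
\zeta_p^{\PP}\big(\widehat f\;C^{(k)}_\emptyset\big)=\widehat{\Xi_pf}\;C^{(k)}_\emptyset .
\]
\end{theorem}
\begin{proof}
It suffices to take $f=P^*_\lambda$. By (\ref{eq:A}), the covariant $\widehat f\,C^{(k)}_\emptyset$ takes values in $\PP_{\lambda+k\rho}\DD$. By (\ref{eq:shift}), $\zeta_p^{\PP}$ acts on this space by the scalar in (\ref{eq:Xi}).
\end{proof}

So the difference equations for $P^*_\lambda$ say that the polynomial coefficients of $C^{(k)}_\lambda$ lie in a single isotypic component of $\PP$.

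\subsection{A nonvanishing result}
The following consequence of Theorem \ref{thm:A} involves only $U$-modules. It will transfer the nonvanishing of $C^{(k)}_\emptyset$ to type $BC$.

\begin{proposition}\label{prop:box}
Let $\nu\in\Lambda_k$ with $\nu\neq k\rho$. There is $\kappa\in\Lambda_k$, obtained from $\nu$ by removing one box, such that $J_{\kappa,\nu}$ is nonzero on the copy of $W_k$ in $V_\kappa\otimes V_\kappa^*$.
\end{proposition}
\begin{proof}
Write $\nu=\mu+k\rho$. Choose $\lambda$ as in Lemma \ref{lem:step}, and put $\kappa=\lambda+k\rho$, so that $|\kappa|=|\nu|-1$. By Theorem \ref{thm:A}, the operator $C^{(k)}_\lambda$ is nonzero on $\PP_\nu$.

The action of $\DD_\kappa$ on $\PP_\nu$ defines a module map $\beta:\DD_\kappa\to\PP_{(1)}\otimes\PP_\nu^*$. Multiplication followed by projection defines $\pi:\PP_\kappa\otimes\PP_{(1)}\to\PP_\nu$. The restriction of $C^{(k)}_\lambda(w)$ to $\PP_\nu$ is the image of $C^{(k)}_\lambda(w)\in\PP_\kappa\otimes\DD_\kappa$ under
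\[
(\pi\otimes1)(1\otimes\beta):\ \PP_\kappa\otimes\DD_\kappa\longrightarrow\PP_\nu\otimes\PP_\nu^*.
\]
This map is therefore nonzero on $W_k\boxtimes\KK$. In particular $\pi\neq0$, so $\nu$ is $\kappa$ with one box added. Each of $\pi$ and $\beta$ lies in a one-dimensional space of $U\otimes U$-maps, which is the tensor square of the corresponding space of $U$-maps. Hence the displayed map is a multiple of $J_{\kappa,\nu}\boxtimes J_{\kappa,\nu}$, and the proposition follows.
\end{proof}

\subsection{Nonsymmetric polynomials}
In this subsection $T={\det}^{-1}\otimes V^{\otimes n}$ and $a=g=q^2$. Number the factors $V$ from right to left. Applying Pieri's rule $n$ times decomposes $T\otimes V_\nu$ into simple summands. They are indexed by the chains $\nu=\nu^0\subset\nu^1\subset\dots\subset\nu^n$ of partitions in which each step adds one box.

A summand is isomorphic to $V_\nu$ exactly when each row receives one box. In that case, let $r_j$ be the row used at step $j$, and put $\eta_j=\nu_{r_j}$. The only constraint on the order of the rows is that row $i$ must precede row $i+1$ whenever $\nu_i=\nu_{i+1}$. So these chains correspond bijectively to the rearrangements $\eta$ of $\nu$, and $r_j=r_j(\eta)$.

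Choose a nonzero module map $\pi_\eta:T\otimes V_\nu\to V_\nu$ that kills all summands except the one indexed by $\eta$. The maps $\pi_\eta$ form a basis of $\Hom_U(T\otimes V_\nu,V_\nu)$. Using Lemma \ref{lem:cov}, define $C_\eta\in\Cov_\nu(T)$ by ${\rm res}_\nu(C_\eta)=\pi_\eta$. The $C_\eta$, for $\eta\in\mathbb{N}^n$, form the \emph{Capelli basis} of $\Cov(T)$. The first of them, $C_\emptyset:T\to\KK$, is the quantum antisymmetrizer.

Let $\mathcal{F}=(\ad U)K_{2\epsilon_n}$. By \cite[Section 8]{LSS}, $\mathcal{F}$ contains a central element $z$ that acts on $V_\nu$ by $(q^2-1)^{-1}\sum_ix(\nu)_i$. Let $z^{(j)}$ be the operator on $T\otimes\PP$ given by the action of $z$ on $V^{\otimes j}\otimes\PP$, through the first copy of $U$. The \emph{Jucys--Murphy operators} are
\[
Y_j=z^{(j)}-z^{(j-1)},\qquad 1\leq j\leq n.
\]
They commute with $U\otimes U$. They act by scalars on each of the summands above, so they commute with each other. On the summand indexed by $\eta$, the operator $Y_j$ acts by $x(\nu)_{r_j}=\bar\eta_j$.

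We may regard a covariant $C$ as a module map $T\otimes\PP\to\PP$.

\begin{lemma}\label{lem:Y}
If $C\in\Cov(T)$ has order at most $m$, then $C\circ Y_j$ is a covariant of order at most $m+1$.
\end{lemma}
\begin{proof}
By \cite[Lemma 6.1]{LSS}, $K_{2\epsilon_n}$ acts on $\PP$ as $1+(q^2-1)\sum_it_{ni}\partial_{ni}$. By the equivariance in (W2), every element of $\mathcal{F}$ then acts as an element of $\PD$ of order at most one. For $b\in U$ we have
\[
\Delta\big((\ad b)K_{2\epsilon_n}\big)=\sum b_{(1)}K_{2\epsilon_n}S(b_{(3)})\otimes(\ad b_{(2)})K_{2\epsilon_n},
\]
so $\Delta(\mathcal{F})\subset U\otimes\mathcal{F}$. Consequently $Y_j=\sum_lA_l\otimes b_l$, with $A_l\in\End T$ and with $b_l\in\PD$ of order at most one.

The map $C\circ Y_j$ is therefore given by $w\mapsto\sum_lC(A_lw)b_l$, which has order at most $m+1$. It is a covariant because $C\circ Y_j$ is a module map and $\PD$ acts faithfully.
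\end{proof}

\begin{theorem}\label{thm:C}
The $\KK[Y_1,\dots,Y_n]$-module $\Cov(T)$ is free on $C_\emptyset$. For every composition $\eta$, the covariant $C_\eta$ is a nonzero multiple of $C_\emptyset\circ E^*_\eta(Y_1,\dots,Y_n;q^2,q^2)$.
\end{theorem}
\begin{proof}
If $\eta$ is a rearrangement of $\nu$, let $\ev_\eta(C)$ be the coefficient of $\pi_\eta$ in ${\rm res}_\nu(C)$. We apply Proposition \ref{prop:crit} in the nonsymmetric type. Lemma \ref{lem:Y} gives (H1), the eigenvalues of the $Y_j$ give (H2), and Lemma \ref{lem:cov} gives (H3).

To check (a), suppose that $C_\emptyset\circ f(Y)=0$. Let $h$ be the product of the $n!$ polynomials obtained from $f$ by permuting the variables. Then $h$ is symmetric and $C_\emptyset\circ h(Y)=0$. On $\PP_\nu$, this covariant equals $h(x(\nu))C_\emptyset$. The values of $C_\emptyset$ are scalars, not all zero, so $C_\emptyset$ is nonzero on every $\PP_\nu$. Hence $h$ vanishes at all the points $x(\nu)$. By (I) we get $h=0$, and so $f=0$.
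\end{proof}

\section{Quantum Shimura operators}\label{sec:shimura}

\subsection{The parabolic decomposition}
In this section we extend scalars and take $\KK=\mathbb{C}(q,u)$, where $u$ is a new indeterminate. Let $\widetilde U=U_q(\mathfrak{gl}_{2n})$. Let $\LL\cong U\otimes U$ be the Hopf subalgebra generated by all the standard generators except $E_n$ and $F_n$. Define $Q^+$ and $Q^-$ to be the subalgebras generated by
\[
(\ad\LL)E_n\cong V\boxtimes V^*\qquad\text{and}\qquad(\ad\LL)(F_nK_n)\cong V^*\boxtimes V
\]
respectively. They are graded $(\ad\LL)$-module algebras, with these generators in degree one.

We recall the standard structure theory; see for instance \cite{HK}. The subalgebra generated by $\LL$ and $E_n$ is a graded Hopf algebra with degree zero part $\LL$. By Radford's theorem \cite{R}, it is the smash product of $Q^+$ and $\LL$. The same holds for $F_n$ and $Q^-$. Combined with the triangular decomposition, this shows that multiplication
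\begin{equation}\label{eq:tri}
Q^-\otimes Q^+\otimes\LL\longrightarrow\widetilde U
\end{equation}
is bijective. By the PBW theorem, $Q^\pm$ has the character of the classical symmetric algebra on its degree one part. Cauchy's formula gives
\[
Q^\pm=\bigoplus_{\nu\in\Lambda}Q^\pm_\nu,\qquad Q^+_\nu\cong V_\nu\boxtimes V_\nu^*,\qquad Q^-_\nu\cong V_\nu^*\boxtimes V_\nu,
\]
with $Q^\pm_\nu$ in degree $|\nu|$.

\begin{lemma}\label{lem:prod}
If $\nu$ is obtained from $\kappa$ by adding a box, then $Q^\pm_\nu$ is contained in both $Q^\pm_\kappa Q^\pm_{(1)}$ and $Q^\pm_{(1)}Q^\pm_\kappa$.
\end{lemma}
\begin{proof}
The analogous statement holds in $\PP$. Indeed, $\PP_\kappa$ is the space of matrix coefficients of $V_\kappa$, and a product of two such spaces is the space of matrix coefficients of the tensor product.

The Hopf algebra automorphism $E_i\mapsto E_{n-i}$, $F_i\mapsto F_{n-i}$, $K_{\epsilon_i}\mapsto K_{\epsilon_{n+1-i}}^{-1}$ of $U$ takes each simple module to its dual. Twist the action on $\PP$ by this automorphism in one factor, so that $\PP$ and $Q^\pm$ become isomorphic graded modules. The tensor square of the degree one part is multiplicity free. So the two algebras have the same relations in degree two. Since $\PP$ is quadratic and $Q^\pm$ is generated in degree one, there is a surjection of module algebras $\PP\to Q^\pm$. It is bijective by comparison of characters.
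\end{proof}

\subsection{Definition and degree}
Let $\KK_\chi$ be the one-dimensional $\LL$-module on which the $E_i$ and $F_i$ act by zero, and on which $K_{\epsilon_i}$ acts by $u$ for $i\leq n$ and by $u^{-1}$ for $i>n$. Put
\[
N=\widetilde U\otimes_\LL\KK_\chi,\qquad \mathcal{S}_k=\Hom_\LL\big((\KK\boxtimes W_k)\otimes\KK_\chi,\ N\big).
\]
Classically, $\mathcal{S}_k$ is a space of invariant differential operators from a homogeneous line bundle on the Grassmannian to a homogeneous vector bundle.

By (\ref{eq:tri}), $N\cong Q^-\otimes Q^+\otimes\KK_\chi$ as an $\LL$-module. Moreover,
\begin{equation}\label{eq:QQ}
Q^-_\kappa\otimes Q^+_\nu\cong(V_\kappa^*\otimes V_\nu)\boxtimes(V_\kappa\otimes V_\nu^*).
\end{equation}
By Lemma \ref{lem:pieri}, this module contains $\KK\boxtimes W_k$ only if $\kappa=\nu\in\Lambda_k$, and then exactly once. Hence $\mathcal{S}_k$ has a basis $S^{(k)}_\lambda$, $\lambda\in\Lambda$, where $S^{(k)}_\lambda$ takes values in $Q^-_{\lambda+k\rho}Q^+_{\lambda+k\rho}\otimes\KK_\chi$. We call these the \emph{covariant Shimura operators}. For $k=0$ they are quantum analogs of the operators in \cite{Sh}.

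Let $\widetilde U_{\leq m}$ be the span of the words in the generators that contain $E_n$ at most $m$ times. This is an algebra filtration. Moving the $F_i$ to the left never creates a letter $E_n$, so
\begin{equation}\label{eq:filt}
\widetilde U_{\leq m}=\bigoplus_{|\nu|\leq m}Q^-Q^+_\nu\LL .
\end{equation}
Let $e_r$ denote the $r$-th elementary symmetric polynomial.

\begin{lemma}\label{lem:center}
For $1\leq r\leq n$ there is a central element $z_r\in\widetilde U_{\leq r}$ with the following property. On a highest weight module whose generator has $K_{\epsilon_i}$-eigenvalues $\ell_i$, it acts by
\[
e_r\big(\ell_1^2q^{2n-1},\ \ell_2^2q^{2n-3},\ \dots,\ \ell_{2n}^2q^{1-2n}\big).
\]
\end{lemma}
\begin{proof}
We use Drinfeld's construction \cite{D}. Let $\mathcal{R}$ be the universal $R$-matrix. Evaluate the second leg of $\mathcal{R}_{21}\mathcal{R}$ in a finite-dimensional module and take the quantum trace. The result is central, and its eigenvalue is the character of that module evaluated at the shifted highest weight. We obtain the stated eigenvalue from the $r$-th exterior power of the vector representation or from its dual, according to the convention for $\mathcal{R}$.

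Up to a Cartan factor, $\mathcal{R}$ is a sum of tensors with one leg a word in the $E_i$ and the other a word of opposite weight in the $F_i$. In the difference of two weights of the chosen module, the coefficient of the simple root $\epsilon_n-\epsilon_{n+1}$ is at most $r$ in absolute value. So only terms whose first leg contains $E_n$ at most $r$ times contribute.
\end{proof}

Let $\mathcal{A}$ be the algebra of type $BC$ from Section \ref{sec:families}, and put $\tilde e_r=e_r(y_1,\dots,y_n,y_n^{-1},\dots,y_1^{-1})$. The identity
\[
\sum_r\tilde e_r\tau^r=\prod_{i=1}^n(1+w_i\tau+\tau^2)
\]
shows that, for $r\leq n$, the element $\tilde e_r$ equals $e_r(w_1,\dots,w_n)$ plus terms of lower degree. Thus $\tilde e_1,\dots,\tilde e_n$ generate $\mathcal{A}$ freely, and $\mathcal{A}_{\leq m}$ is spanned by the products $\tilde e_{r_1}\tilde e_{r_2}\cdots$ with $\sum r_i\leq m$.

Let $f\mapsto z_f$ be the algebra homomorphism from $\mathcal{A}$ to the center of $\widetilde U$ that sends $\tilde e_r$ to $z_r$. It makes $\mathcal{S}_k$ an $\mathcal{A}$-module, and
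\begin{equation}\label{eq:deg}
z_f\in\widetilde U_{\leq m}\qquad\text{for }f\in\mathcal{A}_{\leq m}.
\end{equation}

\subsection{Vanishing and non-vanishing properties}
For $\nu\in\Lambda$, let the positive degree part of $Q^+$ act by zero on the $\LL$-module $Q^+_\nu\otimes\KK_\chi$, and form the generalized Verma module
\[
M_\nu=\widetilde U\otimes_{Q^+\LL}(Q^+_\nu\otimes\KK_\chi).
\]
As an $\LL$-module, $M_\nu\cong Q^-\otimes Q^+_\nu\otimes\KK_\chi$. We call the degree in $Q^-$ the \emph{depth}.

The highest weight of $M_\nu$ is given by $\ell_i=uq^{\nu_i}$ and $\ell_{2n+1-i}=u^{-1}q^{-\nu_i}$ for $i\leq n$. Put $s=qu^2$. The $2n$ arguments of $e_r$ in Lemma \ref{lem:center} are then the elements $s\,x(\nu)_i$ and their inverses. Therefore
\begin{equation}\label{eq:cc}
z_f\text{ acts on }M_\nu\text{ by }f(s\,x(\nu)).
\end{equation}

\begin{lemma}\label{lem:simple}
The module $M_\nu$ is simple.
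\end{lemma}
\begin{proof}
The element $K_{\epsilon_1}\cdots K_{\epsilon_n}$ acts in depth $j$ by $u^nq^{|\nu|-j}$, so every submodule is graded by depth. The depth zero part is a simple $\LL$-module that generates $M_\nu$. Hence a proper nonzero submodule has a least depth $j>0$, and it contains a highest weight vector of that depth.

For this vector, $\ell_i=uq^{\gamma_i}$ when $i\leq n$ and $\ell_i=u^{-1}q^{\gamma_i}$ when $i>n$. The $\gamma_i$ are integers with $\gamma_1+\dots+\gamma_n=|\nu|-j$. Since $z_1$ acts on $M_\nu$ by a scalar, comparing coefficients of $u^2$ gives
\[
\sum_{i\leq n}q^{2\gamma_i-2i}=\sum_{i\leq n}q^{2\nu_i-2i}.
\]
Differentiating at $q=1$ yields $j=0$, a contradiction.
\end{proof}

By (\ref{eq:QQ}), $M_\nu$ contains exactly one copy of $\KK_\chi$, and it lies in depth $|\nu|$. Let $v_\nu$ span it. This is the \emph{spherical vector} of $M_\nu$.

\begin{lemma}\label{lem:van}
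If $|\kappa|\geq|\nu|$ and $\kappa\neq\nu$, then $Q^+_\kappa v_\nu=0$. The map $b\mapsto bv_\nu$ is a bijection from $Q^+_\nu$ onto the depth zero part of $M_\nu$.
\end{lemma}
\begin{proof}
The map $b\otimes1\mapsto bv_\nu$ is an $\LL$-map from $Q^+_\kappa\otimes\KK_\chi$ to the part of $M_\nu$ of depth $|\nu|-|\kappa|$. If $|\kappa|>|\nu|$, the target is zero. If $|\kappa|=|\nu|$, the target is $Q^+_\nu\otimes\KK_\chi$. So the map is zero for $\kappa\neq\nu$, and for $\kappa=\nu$ it is either zero or bijective.

If it were zero for $\kappa=\nu$, then the nonzero submodule $\widetilde Uv_\nu=Q^-Q^+v_\nu$ would have no component of depth zero. This contradicts Lemma \ref{lem:simple}.
\end{proof}

\subsection{Okounkov polynomials}
There is a unique $\widetilde U$-map $N\to M_\nu$ that sends $1\otimes1$ to $v_\nu$. For $S\in\mathcal{S}_k$, write $Sv_\nu$ for the composite of $S$ with this map.

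\begin{theorem}\label{thm:B}
Let $k\geq0$ and $(a,g,s)=(q^2,q^{2k+2},qu^2)$. The $\mathcal{A}$-module $\mathcal{S}_k$ is free on $S^{(k)}_\emptyset$, and $S^{(k)}_\emptyset v_\nu\neq0$ for all $\nu\in\Lambda_k$. After a rescaling of $S^{(k)}_\lambda$,
\[
S^{(k)}_\lambda=z_f\,S^{(k)}_\emptyset,\qquad\text{where } f=P^*_\lambda(y;a,g,s).
\]
In particular, $S^{(k)}_\lambda v_{\mu+k\rho}=P^*_\lambda(s\bar\mu;a,g,s)\,S^{(k)}_\emptyset v_{\mu+k\rho}$ for all $\mu\in\Lambda$.
\end{theorem}
\begin{proof}
Let $\nu=\mu+k\rho$. By (\ref{eq:QQ}), the $\LL$-maps from $(\KK\boxtimes W_k)\otimes\KK_\chi$ to $M_\nu$ form a one-dimensional space, and they take values in $Q^-_\nu\otimes Q^+_\nu\otimes\KK_\chi$. Identify this space with $\KK$, and put $\ev_\mu(S)=Sv_\nu$.

We apply Proposition \ref{prop:crit} in type $BC$. Equations (\ref{eq:filt}) and (\ref{eq:deg}) give (H1). Equations (\ref{eq:cc}) and (\ref{eq:shift}) give (H2). The vanishing in (H3) is the first part of Lemma \ref{lem:van}. By the second part, $b^-\otimes b^+\mapsto b^-b^+v_\nu$ is injective on $Q^-_\nu\otimes Q^+_\nu$. This gives the nonvanishing in (H3).

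It remains to check condition (c). Let $\mu\neq\emptyset$, and choose $\kappa=\lambda+k\rho$ as in Proposition \ref{prop:box}. Applying $Q^+_\kappa$ to $v_\nu$ gives vectors of depth one, and hence an $\LL$-map
\[
\beta:Q^+_\kappa\longrightarrow Q^-_{(1)}\otimes Q^+_\nu .
\]
This map is nonzero, because $Q^+_\nu\subset Q^+_{(1)}Q^+_\kappa$ by Lemma \ref{lem:prod} and $Q^+_\nu v_\nu\neq0$ by Lemma \ref{lem:van}. Multiplication followed by projection gives a map $\pi:Q^-_\kappa\otimes Q^-_{(1)}\to Q^-_\nu$, which is nonzero by Lemma \ref{lem:prod}.

For $b^\pm\in Q^\pm_\kappa$, the component of $b^-b^+v_\nu$ in $Q^-_\nu\otimes Q^+_\nu\otimes\KK_\chi$ is $(\pi\otimes1)(1\otimes\beta)(b^-\otimes b^+)$. As in the proof of Proposition \ref{prop:box}, both $\pi$ and $\beta$ are outer tensor products of $U$-maps, each unique up to a scalar. Under (\ref{eq:QQ}), the map $(\pi\otimes1)(1\otimes\beta)$ is therefore a nonzero multiple of
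\[
J_{V_\kappa^*,V^*,V_\nu^*}\boxtimes J_{\kappa,\nu}.
\]
The image of $S^{(k)}_\lambda$ is the outer tensor product of the invariant line in the first factor and the copy of $W_k$ in the second. The first map is nonzero on that line by Lemma \ref{lem:J0}. The second is nonzero on $W_k$ by the choice of $\kappa$. Hence $\ev_\mu(S^{(k)}_\lambda)\neq0$, while $|\lambda|=|\mu|-1$. This proves (c), and with it the theorem.
\end{proof}

Since $q$ and $u$ are independent, the argument for Corollary \ref{cor:d}(ii) shows that these operators determine $P^*_\lambda(y;a,g,s)$ for three independent parameters.

\section{A Capelli identity for Jack polynomials}

We now take $q=1$. Let $X=(x_{ij})$ and $\Xi=(\xi_{ij})$ be $n\times n$ matrices of commuting variables, and put $M=X\Xi^t$. A polynomial differential operator $A$ in the $x_{ij}$ has the normally ordered symbol $e^{-\tr M}A(e^{\tr M})$.

For a symmetric polynomial $f$, let $\widehat f$ be the $GL_n\times GL_n$-invariant operator that acts on the component $\PP_\nu$ of $\mathbb{C}[x_{ij}]$ by $f(\nu+\rho)$. It has order $\deg f$. Its principal symbol is the top homogeneous part of $f$, evaluated at the eigenvalues of $M$ (\cite{HU}, \cite{O1}).

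Let $R_\lambda(y;\theta)$ be the symmetric polynomial of degree $|\lambda|$ that vanishes at $\mu+\theta\rho$ for all $\mu\neq\lambda$ with $|\mu|\leq|\lambda|$. By \cite{KS} it can be normalized so that its top homogeneous part is the monic Jack polynomial $P_\lambda(y;\theta)$, with Jack parameter $\alpha=1/\theta$. Its coefficients are then rational in $\theta$ and regular for $\theta>0$.

Finally, let $\delta$ be the determinant whose rows are the first rows of $1,M,\dots,M^{n-1}$.

\begin{theorem}\label{thm:jack}
For every $\theta\in\mathbb{C}$ at which $R_\lambda$ is regular, and for any local branch of $\delta^{\theta-1}$,
\[
\widehat{R_\lambda}\big(\delta^{\theta-1}e^{\tr M}\big)=P_\lambda(M;\theta)\,\delta^{\theta-1}e^{\tr M}.
\]
\end{theorem}
\begin{proof}
First let $\theta=k+1$ with $k\in\mathbb{N}$. The proof of Theorem \ref{thm:A} applies to the classical Weyl algebra, with $\nu+\rho$ in place of $x(\nu)$. Indeed, this algebra has no zero divisors, and the nodes $\mu+\theta\rho$ satisfy (I) by \cite[Proposition 2.6]{O3}.

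The polynomial $\delta^k$ has degree $k|\rho|$ in $\xi$, and it is invariant under the second copy of $GL_n$. For the first copy it is a highest weight vector with the same weight as $w_k$. So the operator $A$ with symbol $\delta^k$ is a multiple of $C^{(k)}_\emptyset(w_k)$.

By (\ref{eq:A}), $\widehat{R_\lambda}A$ lies in $\PP_\nu\DD_\nu$ for $\nu=\lambda+k\rho$. Its symbol is therefore homogeneous of degree $|\nu|$ in $\xi$. It must then equal the product $P_\lambda(M;\theta)\delta^k$ of the principal symbols. This is the stated identity.

For general $\theta$, divide both sides by $\delta^{\theta-1}e^{\tr M}$. They become rational functions of $\theta$ with values in $\mathbb{C}[x_{ij},\xi_{ij},\delta^{-1}]$, and they agree at all positive integers.
\end{proof}

\begin{remark}
For $\theta=1$, Theorem \ref{thm:jack} computes the symbols of the quantum immanants of \cite{O1}. If also $\lambda=(1^n)$, it is Capelli's identity. For general $\theta$ it is a lift to matrices of the known expansion of $e^{y_1+\dots+y_n}P_\lambda$ in Jack polynomials (\cite{La}, \cite{OO}).

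The case $q=1$ also shows why difference operators appear in Theorem \ref{thm:diff}. The matrix unit $E_{ij}$, acting on the polynomial factor alone, is the operator $A\mapsto\sum_lx_{il}[\partial_{jl},A]$. It compares the action of $A$ on $\PP_\nu$ with its action on polynomials of one degree less.
\end{remark}

\section{Appendix: Commonly used notation}

\noindent{\bf Section 2:} $U$, $V_\nu$, $V$, $\det$, $\Lambda$, $\Lambda_k$, $x(\nu)$, $\boxtimes$, $J_{X,Y,Z}$, $J_{\kappa,\nu}$ (for $\rho$ and $W_k$, see Section 1)

\smallskip\noindent{\bf Section 3:} $\mathcal{A}$, $\bar\mu$, $\bar\eta$, $r_j(\eta)$, $P^*_\lambda$, $E^*_\eta$, $\ev_\mu$

\smallskip\noindent{\bf Section 4:} $\PD$, $\PP_\nu$, $\DD_\nu$, $\mathcal{Z}$, $\widehat f$, $\Cov(T)$, ${\rm res}_\mu$, $C^{(k)}_\lambda$

\smallskip\noindent{\bf Section 5:} $w_k$, $\mathsf{d}$, $\Xi_p$, $\zeta_p^{\PP}$, $C_\eta$, $Y_j$

\smallskip\noindent{\bf Section 6:} $\widetilde U$, $\LL$, $Q^\pm_\nu$, $\KK_\chi$, $N$, $\mathcal{S}_k$, $S^{(k)}_\lambda$, $z_f$, $M_\nu$, $v_\nu$

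\smallskip\noindent{\bf Section 7:} $M$, $R_\lambda$, $P_\lambda$, $\delta$

\end{document}
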